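\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fn}[1]{B\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Theorem}
\newtheorem*{excisa}{Excision Theorem A}
\newtheorem*{excisb}{Excision Theorem B}
\newtheorem*{compar}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}

\begin{document}

\title[Excision and comparison in algebraic Kasparov K-theory]
{A short proof of excision and comparison\\ in algebraic Kasparov K-theory}
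\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha proved that his unstable, Morita stable and stable algebraic
Kasparov $K$-theory spectra are excisive in both variables and
represent the corresponding universal bivariant homology theories. We
give a short proof of these results in their original generality.
Excision comes from three explicit linear homotopies, and
representability from filling finitely many horns.
\end{abstract}
\maketitle

\section{Introduction}

Cuntz showed that bivariant $K$-theory can be built from the extension
$JA\to TA\to A$, where $TA$ is the tensor algebra of $A$
(see~\cite{Cu,CMR}). Corti\~nas and Thom~\cite{CT} carried this over
to algebras over a commutative ring $k$. Garkusha~\cite{Gu} took
another route. By inverting weak equivalences in an admissible
category $\Re$ of $k$-algebras he obtained triangulated categories
$D_\star(\Re,\fF)$, $\star\in\{unst,mor,st\}$. They receive the
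universal homotopy invariant, excisive homology theories with no
matrix invariance, with Morita invariance and with
$M_\infty$-invariance respectively. For us $\fF$ is always the class
of $k$-split surjections.

In~\cite{G} Garkusha attached explicit $\Omega$-spectra
$\KK^\star(A,B)$ to algebras $A,B$ of a $T$-closed admissible category
$\Re$, assumed closed under matrices if $\star\neq unst$, and proved
the following three theorems.

\begin{thmm}[Excision Theorem A for spectra]
For every $A\in\Re$ the functor $\KK^\star(A,-)$ is homotopy
invariant, and every $\fF$-extension $F\to B\to C$ induces a homotopy
fibre sequence of spectra
 $$\KK^\star(A,F)\to\KK^\star(A,B)\to\KK^\star(A,C).$$
\end{thmm}

\begin{thmm}[Excision Theorem B for spectra]
For every $G\in\Re$ the functor $\KK^\star(-,G)$ is homotopy
invariant, and every $\fF$-extension $F\to B\to C$ induces a homotopy
fibre sequence of spectra
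 $$\KK^\star(C,G)\to\KK^\star(B,G)\to\KK^\star(F,G).$$
\end{thmm}

In particular the homotopy groups $\KK^\star_q$, $q\in\mathbb Z$, have
long exact sequences in each variable.

\begin{thmm}[Comparison]
There are isomorphisms of abelian groups
 $$\KK^\star_q(A,B)\cong D_\star(\Re,\fF)(A,\Omega^qB),\qquad q\in\mathbb Z,$$
natural in $A,B\in\Re$.
\end{thmm}

Together with a theorem of Corti\~nas and Thom, the last result
identifies $\KK^{st}_*(k,A)$ with Weibel's homotopy $K$-theory
$KH_*(A)$. The purpose of this paper is to give a short proof of all
three theorems.

The proof of Excision Theorem~B in~\cite{G} uses Bousfield
localizations of categories of simplicial functors and a stable model
category of spectra over them. The proof of the Comparison Theorem
needs in addition the ``Hauptlemma'', which relates simplicial and
polynomial homotopies on subdivided cubes. The closest earlier
simplification is due to Rodr\'\i guez Cirone, who treats the unstable
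theory on the category of all algebras. In~\cite{RC1} he describes the
groups $\KK^{unst}_*(A,B)$ by polynomial homotopy classes without model
categories. In~\cite{RC2} he constructs a composition law on these
groups, triangulates the resulting category and proves its universal
property, which recovers the comparison. Both papers use part~(2) of
the Hauptlemma. Ellis and Rodr\'\i guez Cirone~\cite{ERC} obtain
spectra for the stable theory by a different construction, refining
the category $kk$ of~\cite{CT} to a stable $\infty$-category.

Our proof needs no model structure on functors, no Hauptlemma and no
product on the groups $\KK_*$. The main change is to work with
\emph{cofibres}, and to do so before taking a fibrant replacement. The
spectrum $\KK^{unst}(A,B)$ is the $\Omega$-spectrum associated with
the spectrum $\cR(A,B)$ of mapping spaces $\Hom(J^nA,B^\Delta)$. For
an extension, the quotients $\cR(A,B)/\cR(A,F)$ and
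$\cR(B,G)/\cR(C,G)$ can be compared with $\cR(A,C)$ and $\cR(F,G)$ by
one formula each. Once excision is known, the morphisms of
$D_{unst}(\Re,\fF)$ act on $\KK^{unst}_0(-,B)$, and the comparison map
is just $\alpha\mapsto\alpha^*(1_B)$. It is bijective because a horn
in a mapping space can be filled after replacing the source algebra by
a weakly equivalent one.

Several ingredients are known. Classifying maps and linear
interpolation between splittings are Cuntz's tools, and the mapping
spaces are those of~\cite{CT}. A levelwise fibrant form of $\cR(A,B)$
appears in~\cite[\S6]{G}. Proving excision by factoring the transition
maps of a colimit goes back to \cite[\S5]{Cu} and is also the method
of~\cite[\S4]{G}. Lemma~\ref{sign} is a simplicial form of the sign
rule behind the products of \cite[Chapter~6]{CMR} and~\cite{RC2}.
Describing homotopy classes by horn fillings is due to Gabriel and
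Zisman~\cite{GZ}. Changing the source by pulling back a trivial
fibration is Brown's device~\cite{Br}, and is used in~\cite[\S7]{G}
as well.

From~\cite{G} we take only definitions. Apart from standard homotopy
theory, the three theorems rely only on the construction of the
categories $D_\star(\Re,\fF)$ in~\cite{Gu}, which is recalled
in~\S\ref{derived} and Section~\ref{matrices}. Throughout, $k$ is a
commutative unital ring and algebras are associative $k$-algebras, not
necessarily unital.

\subsubsection*{Organization of the paper}
Section~\ref{prel} fixes conventions. Section~\ref{exten} contains the
rules for computing with classifying maps. The Excision Theorems are
proved for $\cR$ in Section~\ref{excision} and transferred to
$\KK^{unst}$ in Section~\ref{spectrum}. The unstable Comparison
Theorem is proved in Section~\ref{comparison}. Matrices are added in
Section~\ref{matrices}.

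\section{Preliminaries}\label{prel}

\subsection{Algebraic homotopy}
A full subcategory $\Re$ of the category of algebras is
\emph{admissible} if it is closed under ideals, quotients, fibre
products and $A\mapsto A[x]$. It is \emph{$T$-closed} if the forgetful
functor from $\Re$ to some full subcategory of $k$-modules has a left
adjoint. We fix such a category, and all algebras are taken in $\Re$.
Thus for every $A$ there are an algebra $TA$ and a linear map
$e:A\to TA$ such that every linear map $u:A\to B$ equals $\hat ue$ for
a unique homomorphism $\hat u:TA\to B$.

A \emph{fibration} is a homomorphism with a $k$-linear section, and
$\fF$ is the class of fibrations. An \emph{extension} (or
$\fF$-extension) is a sequence $F\to B\to C$ consisting of a fibration
and its kernel. We have the extensions
 $$JA\xrightarrow{\ \iota\ }TA\xrightarrow{\ \eta\ }A,\qquad
   \Omega A\longrightarrow xA[x]\xrightarrow{x\mapsto1}A,$$
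where $\eta=\widehat{1_A}$. They are split by $e$ and by $a\mapsto ax$.

An algebra $R$ is \emph{contractible} if some homomorphism $R\to R[x]$
evaluates to $0$ at $x=0$ and to $1_R$ at $x=1$. An algebra graded in
positive degrees, such as $xA[x]$, is contracted by
$a\mapsto ax^{\deg a}$. The algebra $TA$ is contracted by
$\widehat{xe}$.

\subsection{Simplicial algebras}
Let $k^\Delta$ be the simplicial ring with
$k^{\Delta^n}=k[t_0,\dots,t_n]/(1-\sum t_i)$, and let
$B^\Delta=B\otimes k^\Delta$. We use the simplicial sets
 $$H(A,B)=\Hom_\Re(A,B^\Delta)\ \subset\ \Lin(A,B)=\Hom_k(A,B^\Delta),$$
both pointed by zero. An $n$-simplex of $\Lin(A,B)$ is the same as a
$k^{\Delta^n}$-linear map $A^{\Delta^n}\to B^{\Delta^n}$, and it lies
in $H(A,B)$ exactly when this map is multiplicative. So simplices of
the same dimension can be composed, added, and multiplied by simplices
of $k^\Delta$. These operations commute with the simplicial operators,
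and composition is $k^\Delta$-bilinear. In our formulas all simplices
have the same dimension, and an ordinary map is regarded as a constant
simplex. For an extension $F\to B\xrightarrow{p}C$ we identify
$H(A,F)$ with $\{f\in H(A,B)\mid pf=0\}$.

Put $I=\Delta^1$. The element $t_0\in k^{\Delta^1}$ defines a
simplicial map $I\to k^\Delta$, through which simplices of $I$ act as
scalars. We name the vertices of $I$ by their values $0$ and $1$, and
take $0$ as the base point. Hence \emph{a formula that is polynomial
in parameters $t,r\in I$ defines a simplicial map}. For example,
$(u,t)\mapsto tu$ contracts $\Lin(A,B)$. We put $S^1=I/\partial I$ and
$S^n=(S^1)^{\wedge n}$.

\subsection{Spectra}
A spectrum $X$ is a sequence of pointed simplicial sets with maps
$\sigma:X_n\wedge S^1\to X_{n+1}$. Homotopy groups of simplicial sets
are those of their realizations. For $x\in\pi_mX_n$ we write
$\sigma x=\sigma\circ(x\wedge S^1)\in\pi_{m+1}X_{n+1}$, and
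$\pi_qX=\colim_n\pi_{q+n}X_n$. A \emph{stable equivalence} is a map
that is bijective on all $\pi_q$. Smash products $K\wedge X$ with
pointed simplicial sets and quotients are formed levelwise. We use the
following standard facts about the stable homotopy theory
of~\cite{BF}.

\begin{itemize}
\item[(S1)] The map $x\mapsto S^1\wedge x$ is an isomorphism
$\pi_qX\to\pi_{q+1}(S^1\wedge X)$.
\item[(S2)] A levelwise injection $X\to Y$ gives a natural
distinguished triangle $X\to Y\to Y/X\to S^1\wedge X$ in the stable
homotopy category. If $Y\to Z$ is zero on $X$, then $X\to Y\to Z$ is a
homotopy fibre sequence if and only if $Y/X\to Z$ is a stable
equivalence.
\item[(S3)] Sequential colimits commute with $\pi_*$ and preserve
homotopy fibre sequences.
\end{itemize}

\section{Extensions and classifying maps}\label{exten}

Applying the universal property of $TA$ to the algebras $B^{\Delta^n}$
gives an isomorphism $\Lin(A,B)\cong H(TA,B)$, $u\mapsto\hat u$.

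\begin{defs}
The \emph{classifying map} of $u\in\Lin(A,B)$ is
$\xi(u)=\hat u\iota\in H(JA,B)$.
\end{defs}

\begin{lem}\label{rules}
The functor $J$ extends to pointed simplicial maps
$J:H(A',A)\to H(JA',JA)$ compatible with composition, given by
$\iota\,Jf=\xi(ef)$. For $f\in H(A',A)$, $u\in\Lin(A,B)$ and
$g\in H(B,B')$,
\begin{equation}\label{xi}
 \xi(gu)=g\,\xi(u),\qquad \xi(f)=0,\qquad \xi(uf)=\xi(u)\,Jf.
\end{equation}
Moreover, $J$ preserves fibrations.
\end{lem}

\begin{proof}
The homomorphisms $\widehat{gu}$ and $g\hat u$ agree after composition
with $e$, so they are equal. This is the first rule, and it gives
$\xi(f)=f\eta\iota=0$. Hence $\eta\,\xi(ef)=\xi(f)=0$, so $Jf$ is
defined. Next,
$\xi(uf)=\xi(\hat uef)=\hat u\,\xi(ef)=\xi(u)Jf$. Taking $u=ef'$ with
$f'$ multiplicative gives $J(f'f)=Jf'\,Jf$.

Let $p:B\to C$ have a linear section $s$. The map $Jp$ is the
restriction of $\widehat{ep}:TB\to TC$, which has the section
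$\widehat{es}$ and commutes with the linear projections $1-e\eta$ onto
$JB$ and $JC$. So $(1-e\eta)\,\widehat{es}\,\iota$ is a linear section
of $Jp$.
\end{proof}

We shall use the rules~\eqref{xi} without further mention. They show
that, for an extension $F\to B\xrightarrow{p}C$, the simplex $\xi(u)$
lies in $H(JA,F)$ whenever $pu$ is multiplicative. In particular a
linear section $s$ of $p$ gives the usual classifying map
$\xi(s):JC\to F$.

For a simplex $t$ of $k^\Delta$ put $\ell_A(t)=\xi(t\cdot1_A)$. Since
$\ell_A(0)=\ell_A(1)=0$, restricting to $t\in I$ gives a loop
 $$\ell_A:S^1\to H(JA,A).$$
It is natural: $f\,\ell_{A'}(t)=\xi(tf)=\ell_A(t)\,Jf$ for
$f\in H(A',A)$.

\begin{lem}\label{sign}
In $\pi_1H(J^{n+1}A,J^nA)$ one has
$[J^n\ell_A]=[\ell_{J^nA}]^{(-1)^n}$.
\end{lem}

\begin{proof}
As $J$ induces homomorphisms of fundamental groups, it suffices to
treat $n=1$. Consider
 $$v(t,r)=r\,\xi(te)+(1-r)\,e\,\ell_A(t)\ \in\ \Lin(JA,TA),\qquad t,r\in I.$$
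Since $\eta\,v(t,r)=\ell_A(t)$ is multiplicative, $\xi(v)$ is a map
$I\times I\to H(J^2A,JA)$. It is zero on the side $t=0$, where $v=0$,
and on the side $r=1$, where $v$ is multiplicative. On the side $r=0$
it is $J\ell_A(t)$. On the side $t=1$ we have $v=r\iota$, so there it
is $\ell_{JA}(r)$. Thus $J\ell_A$ followed by $\ell_{JA}$ is
null-homotopic.
\end{proof}

\section{The Excision Theorems}\label{excision}

\begin{defs}
The spectrum $\cR(A,B)$ has spaces $\cR(A,B)_n=H(J^nA,B)$ and
structure maps
 $$\sigma(f,t)=\xi(tf)=f\,\ell_{J^nA}(t).$$
\end{defs}

By~\eqref{xi}, the formulas $g_*f=gf$ and $g^*f=f\,J^ng$ define maps
of spectra
 $$H(B,B')\wedge\cR(A,B)\to\cR(A,B'),\qquad
   H(A',A)\wedge\cR(A,B)\to\cR(A',B),$$
compatible with composition. The substitution $x\mapsto tx$ is a path
in $H(R[x],R[x])$ from the composite $R[x]\to R\to R[x]$ to the
identity. It follows that $\cR$ is \emph{homotopy invariant} in each
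variable, that is, it takes $R\to R[x]$ to a stable equivalence.

For the rest of this section fix an extension
$F\xrightarrow{i}B\xrightarrow{p}C$ and a linear section $s$ of $p$.

\begin{excisa}
For every algebra $A$ the map $p_*:\cR(A,B)/\cR(A,F)\to\cR(A,C)$ is a
stable equivalence.
\end{excisa}

\begin{proof}
Denote the quotient by $Q$. For $g\in H(J^nA,C)$ put
$\lambda(g,t)=\xi(t\,sg)$. Then $p\lambda(g,t)=\xi(tg)$, which is zero
if $t\in\partial I$ or $g=0$. So we have a pointed map
 $$\lambda:H(J^nA,C)\wedge S^1\to Q_{n+1}\quad\text{with}\quad p_*\lambda=\sigma.$$
For $f\in H(J^nA,B)$ put
 $$h(f,t,r)=\xi\bigl(t\,(rf+(1-r)spf)\bigr).$$
Then $p\,h(f,t,r)=\xi(t\,pf)$, which is zero if $t\in\partial I$ or
$f\in H(J^nA,F)$. So $h$ is a pointed homotopy of maps
$Q_n\wedge S^1\to Q_{n+1}$ from $\lambda\circ(p_*\wedge S^1)$ to
$\sigma$.

The identity $p_*\lambda=\sigma$ shows that $\sigma y$ is in the image
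of $p_*$ for every $y\in\pi_mH(J^nA,C)$. The homotopy shows that
$\sigma x=0$ for every $x\in\pi_mQ_n$ with $p_*x=0$. Hence $p_*$ is
bijective in the colimit.
\end{proof}

Now fix an algebra $G$ and write $Y(A)=\cR(A,G)$. The loop $\ell_A$
gives a map of spectra, natural in $A$,
 $$\ell_A^*:S^1\wedge Y(A)\to Y(JA),\qquad (t,y)\mapsto\ell_A(t)^*y.$$

\begin{lem}\label{shift}
The map $\ell_A^*$ is a stable equivalence.
\end{lem}

\begin{proof}
We have $Y(JA)_n=Y(A)_{n+1}$, so the maps $x\mapsto\sigma x$ induce an
isomorphism $\pi_qY(A)\to\pi_{q+1}Y(JA)$. Let
$x\in\pi_{q+n}H(J^nA,G)$ with $q+n\geq1$. The classes $\sigma x$ and
$\ell_A^*(S^1\wedge x)$ are the smash products of $x$ with
$[\ell_{J^nA}]$ on the right and with $[J^n\ell_A]$ on the left,
respectively, followed by composition of homomorphisms. Moving the
circle past $S^{q+n}$ contributes the sign $(-1)^{q+n}$, and
Lemma~\ref{sign} contributes $(-1)^n$. Thus
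$\ell_A^*(S^1\wedge x)=(-1)^q\sigma x$, and we conclude by~(S1).
\end{proof}

All the maps $J^np$ are surjective by Lemma~\ref{rules}. So
$Y(C)\subset Y(B)$ and $Y(JC)\subset Y(JB)$ are subspectra.

\begin{excisb}
For every algebra $G$ the map $i^*:\cR(B,G)/\cR(C,G)\to\cR(F,G)$ is a
stable equivalence.
\end{excisb}

\begin{proof}
Define $h:I\times I\to H(JB,B)$ by
 $$h(t,r)=\xi\bigl(t\cdot1_B+r(1-t)\,sp\bigr).$$
It satisfies
 $$h(1,r)=0,\qquad h(0,r)=\xi(rs)\,Jp,\qquad
   p\,h(t,r)=\ell_C\bigl(t+r(1-t)\bigr)\,Jp.$$
Therefore $h(t,r)^*y$ lies in $Y(JC)$ if $t\in\partial I$ or
$y\in Y(C)$. So $h$ induces a homotopy, with parameter $r$, of maps
 $$h_r^*:S^1\wedge\bigl(Y(B)/Y(C)\bigr)\to Y(JB)/Y(JC).$$
Since $h(t,0)=\ell_B(t)$, the map $h_0^*$ is induced on quotients by
$\ell_B^*$ and $\ell_C^*$. It is a stable equivalence by
Lemma~\ref{shift} and the five lemma. Hence so is $h_1^*$.

As $p\,h(t,1)=0$, we can write $h(t,1)=i\,m(t)$ with
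$m:I\to H(JB,F)$. Here $m(1)=0$ and $m(0)=\xi(s)\,Jp$, with
$\xi(s):JC\to F$. So $(t,y)\mapsto m(t)^*y$ defines the middle arrow
of
 $$S^1\wedge\bigl(Y(B)/Y(C)\bigr)\xrightarrow{S^1\wedge i^*}S^1\wedge Y(F)
   \xrightarrow{m^*}Y(JB)/Y(JC)\xrightarrow{(Ji)^*}Y(JF).$$
The composite of the first two arrows is $h_1^*$. The composite of the
last two is $\ell_F^*$, because $pi=0$ gives
$h(t,1)\,Ji=\xi(ti)=i\,\ell_F(t)$. Both composites are stable
equivalences. Thus $m^*$ is both surjective and injective on homotopy
groups, and so $S^1\wedge i^*$ is a stable equivalence. By (S1), so
is~$i^*$.
\end{proof}

\section{The spectrum $\KK^{unst}(A,B)$}\label{spectrum}

We recall the definitions of~\cite[\S\S4,5]{G} and check that they
give the usual $\Omega$-spectrum of $\cR(A,B)$.

Let $\mathbb B^\Delta(\Omega^n)$ be the simplicial ind-algebra which
in degree $m$ consists of the algebras of simplicial maps
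$\sd^r(I^n\times\Delta^m)\to B^\Delta$, $r\geq0$, vanishing on
$\sd^r(\partial I^n\times\Delta^m)$. Garkusha's space is
 $$\cK(A,B)=\colim_n\Hom\bigl(J^nA,\mathbb B^\Delta(\Omega^n)\bigr),$$
with transition maps $f\mapsto\xi(\upsilon)\,Jf$. The linear map
$\upsilon$ pulls a function back to $\sd^r(I^{n+1}\times\Delta^m)$ and
multiplies it by the new coordinate
$\mathbf t:\sd^r(I^{n+1}\times\Delta^m)\to\sd^rI\to I$, where the
second arrow is the last vertex map. Taking the first cube coordinate
as loop parameter identifies $\cK(A,B)$ with $\Omega\cK(JA,B)$. The
spaces $\cK(J^nA,B)$ with these identifications form the
$\Omega$-spectrum $\KK(A,B)=\KK^{unst}(A,B)$.

A homomorphism $f$ from $J^nA$ to an algebra of functions as above is
the same as a map $\sd^r(I^n\times\Delta^m)\to H(J^nA,B)$ with the
same vanishing condition. By the definition of Kan's functor
$\Ex^\infty$ \cite[III.4]{GJ}, the $n$th term of the colimit is
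therefore $\Omega^n\Ex^\infty H(J^nA,B)$. The transition maps are
those induced by $\sigma$, since
$\xi(\upsilon)Jf=\xi(\mathbf tf)=\sigma(f,\mathbf t)$. Thus
 $$\KK(A,B)_m=\colim_n\Omega^n\Ex^\infty\cR(A,B)_{m+n},$$
and the initial terms give a natural stable equivalence
$\cR(A,B)\to\KK(A,B)$. In particular
\begin{equation}\label{groups}
 \KK_q(A,B)=\colim_n\pi_{q+n}H(J^nA,B).
\end{equation}

\begin{thm}\label{unst}
In each variable, $\KK$ is homotopy invariant and takes extensions to
homotopy fibre sequences of spectra. The same holds for the spaces
$\cK$.
\end{thm}

\begin{proof}
For $\cR$, and hence for $\KK$, this is Section~\ref{excision}
together with (S2). For $\cK$, pass to the zeroth spaces of these
$\Omega$-spectra.
\end{proof}

We write $\{x\}\in\KK_q(A,B)$ for the class of $x\in\pi_qH(A,B)$.
Shifting the index in~\eqref{groups} gives a natural isomorphism
 $$\theta:\KK_q(A,B)\to\KK_{q+1}(JA,B),\qquad\theta\{x\}=\{\sigma x\}.$$

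\section{The Comparison Theorem}\label{comparison}

\subsection{The category $D(\Re,\fF)$}\label{derived}
By a \emph{homology theory} we mean a functor $X$ from $\Re$ to a
triangulated category which inverts all maps $A\to A[x]$, together
with distinguished triangles $\Omega X(C)\to X(F)\to X(B)\to X(C)$
natural in the extension $F\to B\to C$. Let $\fW$ be the class of
homomorphisms inverted by every homology theory, and put
$D^-=\Re[\fW^{-1}]$. The category $D=D(\Re,\fF)=D_{unst}(\Re,\fF)$ is
obtained from $D^-$ by formally inverting $\Omega$, so that
 $$D(A,\Omega^qB)=\colim_nD^-(\Omega^nA,\Omega^{n+q}B).$$
We use two facts from its construction in~\cite{Gu}.

\begin{itemize}
\item[(D1)] $(\Re,\fF,\fW)$ is a category of fibrant objects.
Consequently~\cite{Br}, every morphism of $D^-$ has the form
$fw^{-1}$, with $f$ a homomorphism and $w\in\fW$.
\item[(D2)] $D$ is triangulated, and the canonical functor
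$j:\Re\to D$ is a homology theory.
\end{itemize}

Call an algebra \emph{acyclic} if every homology theory vanishes on
it. Contractible algebras are acyclic. For an extension
$F\to B\xrightarrow{p}C$ with linear section $s$, the distinguished
triangles give:
\begin{itemize}
\item[(W1)] $p\in\fW$ if and only if $F$ is acyclic;
\item[(W2)] if $B$ is acyclic, then $\xi(s):JC\to F$ is in $\fW$.
\end{itemize}
For (W2), use the morphism of extensions $(\xi(s),\hat s,1_C)$ out of
$JC\to TC\to C$.

By (W2), the natural classifying map $JA\to\Omega A$ is in $\fW$.
Hence $J$, like $\Omega$, preserves $\fW$, and $J\cong\Omega$ as
endofunctors of $D^-$. We may therefore write, compatibly with
composition,
\begin{equation}\label{DJ}
 D(A,B)=\colim_nD^-(J^nA,J^nB),
\end{equation}
where the transition maps are given by $J$.

\subsection{Filling horns}
For a finite pointed simplicial set $K$ let $\fn K$ be the algebra of
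pointed maps $K\to B^\Delta$. A pointed map $a:K\to K'$ induces
$a^\sharp:\fn{K'}\to\fn K$. Linear maps $f:A\to\fn K$ correspond to
pointed maps $\tilde f:K\to\Lin(A,B)$, and homomorphisms correspond to
maps into $H(A,B)$. This correspondence is natural in $A$ and $K$. Let
 $$\rho_n:J^nB\to\fn{S^n}$$
be the homomorphism corresponding to $\sigma^n(1_B):S^n\to H(J^nB,B)$.

An inclusion $L\subset K$ of finite pointed simplicial sets is an
\emph{expansion} if $K$ is obtained from $L$ by successively attaching
finitely many simplices $\Delta^n$ along horns $\Lambda^n_i$. The
standard decomposition of a prism builds $\Delta^n\times I$ in this
way from the union of $\partial\Delta^n\times I$ and either end
\cite[IV.2]{GZ}. Applying this to one simplex of $K$ at a time shows
that $*\subset K\wedge I$ is an expansion.

\begin{lem}\label{finite}
Let $L\subset K$ be finite pointed simplicial sets.
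\begin{enumerate}
\item $\fn{K/L}\to\fn K\to\fn L$ is an extension in $\Re$.
\item If $L\subset K$ is an expansion, then $\fn K\to\fn L$ is in
$\fW$. In particular $\fn{K\wedge I}$ is acyclic for every $K$.
\item $\rho_n\in\fW$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) (Compare~\cite[\S3.1]{CT}.) The algebra $\fn K$ is built from the
polynomial algebras $B^{\Delta^n}$ by finitely many fibre products, so
it is in $\Re$. The simplicial group $\Lin(\fn L,B)$ is a contractible
Kan complex. So the map $L\to\Lin(\fn L,B)$ corresponding to the
identity extends to $K$. The extension is a linear section
$\fn L\to\fn K$.

(2) We may assume that one simplex $\Delta^n$ is attached, along
$\Lambda^n_i$. The kernel then consists of the elements of
$B^{\Delta^n}=B[t_l:l\neq i]$ that vanish on each hyperplane $t_l=0$,
$l\neq i$. These are the multiples of $\prod_{l\ne i}t_l$. They form
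an algebra graded in positive degrees, and (W1) applies.

(3) The extension $\fn{S^{n+1}}\to\fn{S^n\wedge I}\to\fn{S^n}$ has
acyclic middle term. It is split by the map $s$ which multiplies a
function by the coordinate $t\in I$. Evaluating at a simplex $(z,t)$
of $S^n\wedge S^1$ takes $\xi(s)J\rho_n=\xi(s\rho_n)$ to
$\xi(t\tilde\rho_n(z))=\sigma(\tilde\rho_n(z),t)$. Hence
$\rho_{n+1}=\xi(s)J\rho_n$. Since $\rho_0=1_B$, the claim follows from
(W2) by induction.
\end{proof}

\begin{lem}\label{horns}
Let $A,B\in\Re$ and $n\geq0$.
\begin{enumerate}
\item For every $x\in\pi_nH(A,B)$ there are $w:A'\to A$ in $\fW$ and a
homomorphism $f:A'\to\fn{S^n}$ with $w^*x=[\tilde f]$.
\item If $f:A\to\fn{S^n}$ is a homomorphism and
$[\tilde f]\in\pi_nH(A,B)$ is trivial, then $j(f)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z_0=H(A,B)$, and obtain $Z_{r+1}$ from $Z_r$ by attaching a
simplex along every horn. The union $Z$ is a Kan complex, and
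$Z_0\subset Z$ is a weak equivalence.

Every finite simplicial subset $N\subset Z_r$ lies in a finite pointed
$M\subset Z_r$ such that the inclusion $v:L=M\cap Z_0\to M$ is an
expansion. This is clear for $r=0$. For $r>0$, $N$ lies in the union
of $N\cap Z_{r-1}$ and finitely many of the simplices attached last.
Apply the inductive hypothesis to the union of $N\cap Z_{r-1}$ and the
images of their horns, and then attach these simplices. Given such an
$M$, let $g:A\to\fn L$ correspond to the inclusion $L\subset H(A,B)$.

(1) Represent $x$ by a pointed map $a:S^n\to Z$, and choose $M$
containing its image. Then $x=\tilde g_*v_*^{-1}[a]$. Let
 $$A'=A\times_{\fn L}\fn M,$$
with projections $w:A'\to A$ and $h:A'\to\fn M$. The map $w$ is a
fibration with the same kernel as $v^\sharp$, so $w\in\fW$ by
Lemma~\ref{finite} and (W1). The equation $gw=v^\sharp h$ says that
$w^*\tilde g=\tilde hv$. Therefore $w^*x=[\tilde ha]$, and we take
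$f=a^\sharp h$.

(2) The map $\tilde f$ extends to a pointed map $S^n\wedge I\to Z$.
Choose $M$ containing its image. Then $\tilde f$ is a map $b:S^n\to L$,
and $f=b^\sharp g$. As $vb$ extends over $S^n\wedge I$, the
homomorphism $b^\sharp v^\sharp$ factors through the acyclic algebra
$\fn{S^n\wedge I}$. Since $j(v^\sharp)$ is invertible, $j(b^\sharp)=0$,
and so $j(f)=0$.
\end{proof}

\subsection{The comparison map}

\begin{compar}
There are isomorphisms of abelian groups
$D(A,\Omega^qB)\cong\KK_q(A,B)$, $q\in\mathbb Z$, natural in $A$ and
$B$.
\end{compar}

\begin{proof}
\emph{Construction.} By Excision Theorem~B and (S2), $\cR(-,B)$ is a
homology theory with values in the opposite of the stable homotopy
category. So the functors $\KK_q(-,B)$ invert $\fW$ and are defined on
$D^-$. The identity $\theta\beta^*=(J\beta)^*\theta$ holds for
homomorphisms, and hence for all morphisms $\beta$ of $D^-$. If
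$\alpha\in D(A,A')$ is represented in~\eqref{DJ} by
$\beta\in D^-(J^nA,J^nA')$, we can therefore define
 $$\alpha^*=\theta^{-n}\beta^*\theta^n:\KK_0(A',B)\to\KK_0(A,B).$$
This makes $\KK_0(-,B)$ a contravariant functor on the full
subcategory of $D$ formed by the algebras. Apply (D2) and Excision
Theorem~B to the split extensions $A\to A\times A'\to A'$. They show
that products of algebras are biproducts in this subcategory and that
our functor preserves them. So the functor is additive, and
 $$\Phi:D(A,B)\to\KK_0(A,B),\qquad\Phi(\alpha)=\alpha^*\{1_B\},$$
is a group homomorphism, natural in $A$. For a homomorphism
$g:B\to B'$, the map $g_*$ commutes with $\theta$ and with all
$\beta^*$, and $g_*\{1_B\}=\{g\}=g^*\{1_{B'}\}$. So $\Phi$ is natural
in $B$ too.

Let $\varepsilon_n\in\KK_n(\fn{S^n},B)$ be the class corresponding to
the identity of $\fn{S^n}$. Then $\{\tilde f\}=f^*\varepsilon_n$ for
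every homomorphism $f$ into $\fn{S^n}$. In particular
$\theta^n\{1_B\}=\rho_n^*\varepsilon_n$. If $\alpha$ is represented by
$\beta\in D^-(J^nA,J^nB)$, we obtain
\begin{equation}\label{Phi}
 \theta^n\Phi(\alpha)=(\rho_n\beta)^*\varepsilon_n.
\end{equation}

\emph{Surjectivity.} Let $z\in\KK_0(A,B)$. By~\eqref{groups},
$\theta^nz=\{x\}$ for some $n$ and some $x\in\pi_nH(J^nA,B)$.
Lemma~\ref{horns}(1) gives $w:A'\to J^nA$ in $\fW$ and
$f:A'\to\fn{S^n}$ with $w^*\{x\}=f^*\varepsilon_n$. Since $\rho_n$ is
invertible in $D^-$, we can put $\beta=\rho_n^{-1}fw^{-1}$.
By~\eqref{Phi}, $\Phi$ takes the class of $\beta$ to $z$.

\emph{Injectivity.} Suppose $\Phi(\alpha)=0$. By (D1), $\alpha$ is
represented by $fw^{-1}$, with $f:A'\to J^nB$ a homomorphism.
By~\eqref{Phi}, the element $f^*[\tilde\rho_n]$ of $\pi_nH(A',B)$
vanishes in $\KK_n(A',B)$. So for some $m$ the element
 $$\sigma^m\bigl(f^*[\tilde\rho_n]\bigr)=(J^mf)^*[\tilde\rho_{n+m}]
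   \ \in\ \pi_{n+m}H(J^mA',B)$$
is trivial. Lemma~\ref{horns}(2) gives $j(\rho_{n+m}\,J^mf)=0$, and so
$j(J^mf)=0$. As $J\cong\Omega$ and $\Omega$ is an autoequivalence of
$D$, we get $j(f)=0$. For the same reason $\alpha=0$.

\emph{Other degrees.} Let $q>0$. Excision Theorem~A for
$\Omega B\to xB[x]\to B$, whose middle term is contractible, gives
natural isomorphisms
 $$\KK_q(A,B)\cong\KK_0(A,\Omega^qB)\cong D(A,\Omega^qB).$$
The map $\theta^q$ gives natural isomorphisms
 $$\KK_{-q}(A,B)\cong\KK_0(J^qA,B)\cong D(J^qA,B)\cong D(A,\Omega^{-q}B).$$
This completes the proof.
\end{proof}

\section{Morita stable and stable bivariant $K$-theories}\label{matrices}

Assume now that $\Re$ contains $M_mA$ and $M_\infty A=\bigcup_mM_mA$
whenever it contains $A$. Put $P_m=M_mk$ if $\star=mor$, and
$P_m=(M_\infty k)^{\otimes m}$ if $\star=st$. Upper left corner
embeddings give maps $P_m\to P_{m+1}$. The definitions
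in~\cite[\S9]{G} are
 $$\KK^\star(A,B)=\colim_m\KK(A,P_m\otimes B),\qquad
   D^-_\star(A,B)=\colim_mD^-(A,P_m\otimes B),$$
and $D_\star(\Re,\fF)$ is obtained from $D^-_\star$ by formally
inverting $\Omega$. Since $\Omega$ commutes with $P_m\otimes-$,
interchanging the two colimits identifies the abelian groups of
morphisms as
\begin{equation}\label{Dstar}
 D_\star(\Re,\fF)(A,\Omega^qB)=\colim_mD\bigl(A,\Omega^q(P_m\otimes B)\bigr).
\end{equation}

\begin{proof}[Proof of the three theorems of the Introduction]
For $\star=unst$ they are Theorem~\ref{unst} and the Comparison
Theorem of Section~\ref{comparison}. Let $\star\in\{mor,st\}$. The
functors $P_m\otimes-$ preserve extensions and commute with
$B\mapsto B[x]$. So each $\KK(A,P_m\otimes B)$ is homotopy invariant
and excisive in $A$ and in $B$, and by (S3) so is the colimit
$\KK^\star(A,B)$. The isomorphisms
$\KK_q(A,P_m\otimes B)\cong D(A,\Omega^q(P_m\otimes B))$ are natural,
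and in particular compatible as $m$ varies. By (S3) and~\eqref{Dstar},
their colimit is the required isomorphism.
\end{proof}

Finally, suppose as in~\cite[\S9]{G} that $\Re$ also contains $k$ and
the Karoubi cone $\Gamma A$ of each of its algebras $A$. The theorem
of Corti\~nas and Thom~\cite[8.2.1]{CT}, in the form given
in~\cite{Gu}, states that $D_{st}(\Re,\fF)(k,\Omega^qA)$ is naturally
isomorphic to Weibel's group $KH_q(A)$~\cite{W}. Combining it with the
Comparison Theorem, as in~\cite{G}, gives the following.

\begin{thm}
Under these assumptions $\KK^{st}_*(k,A)\cong KH_*(A)$, naturally in
$A\in\Re$.
\end{thm}

\end{document}
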